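\documentclass[11pt,amsmath,amssymb]{revtex4}
\usepackage{amsfonts}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Opl}{\Omega_{\rm pl}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title{Plasmon spectrum of the degenerate electron gas with exchange.
The ladder sum at any density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polarization operator of the 1, 2 and 3 dimensional electron gas at $T=0$
is studied with the Fock self-energy and all exchange ladders included. It is
proved that, at every density and wave vector, it has a positive spectral
representation and gives at most one plasmon above the pair continuum. The
long-wave dispersion is obtained to all orders in exchange, through $q^3$ in two
dimensions and $q^4$ in three. In both cases the branch ends below a fixed
multiple of $p_F$. It reaches the continuum with nonzero oscillator strength,
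in contrast with the random phase approximation.
\end{abstract}

\maketitle

\section{Introduction}

The plasmon is usually calculated from a single electron loop, that is, in the
random phase approximation (RPA). Mishonov \emph{et al.}~\cite{source} obtain in
this way the leading long-wave dispersion for $D=1,2,3$. Nguyen and You
\cite{NY} give a rigorous theory of the RPA branch up to its threshold.

The next conserving approximation adds the Fock self-energy and the exchange
ladders, and is equivalent to linearized time-dependent Hartree--Fock theory
\cite{BK}. It has been treated to first order in exchange \cite{NP,Raj,HAS},
variationally \cite{DBL} and numerically \cite{num}. The closest rigorous work is
that of Dan \cite{Dan}. He proves that the $3D$ plasmon persists when the
momentum distribution is smooth, exchange is multiplied by a small parameter, and
$q$ stays away from zero and from the threshold. He leaves both ends of the
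branch open.

Here exchange has its physical strength, the Fermi surface is sharp and the
density is arbitrary. We prove existence, uniqueness and two-sided bounds for the
plasmon (Result~1), find its long-wave dispersion (Results~2, 3 and~5), and
determine how the branch ends (Results~4 and~5). These are theorems about the sum
of ring and ladder diagrams. Screening of the exchange lines and multi-pair
damping lie outside that sum. After the general formulas we take the cases
$D=1,2,3$ in turn.

\section{Model}

We put $\hbar=m=1$ and direct $\bq$ along the $z$ axis. The gas is unpolarized,
with density $n$ and filling factors $n_{\bp}=\theta(p_F-|\bp|)$, and
$[dp]=d^Dp/(2\pi)^D$. The interaction is $U=e^2/r$ for $D=2,3$ and
$U=e^2/\sqrt{r^2+a^2}$ for a wire. Its Fourier transform is
\begin{equation}
V^{(1D)}=2e^2K_0(aq),\qquad V^{(2D)}=\frac{2\pi e^2}{q},\qquad
V^{(3D)}=\frac{4\pi e^2}{q^2}.
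\end{equation}
In this section we use only that $U>0$ and that $V$ is positive, decreasing and
locally integrable. Constants $C$ and error terms may depend on $p_F$, $e^2$ and
$a$. The dielectric function and the density response are
\begin{equation}
\varepsilon_l=1-V(q)\Pi(\Omega,q),\qquad \chi=\Pi/\varepsilon_l .
\end{equation}

The Hartree--Fock energy is
$\epsilon(\bp)=p^2/2-\int V(\bp-\bp')n_{\bp'}[dp']$. For an electron at
$\bp+\bq/2$ and a hole at $\bp-\bq/2$, put $u=\bp\cdot\bq$ and
$\Delta=n_{\bp-\bq/2}-n_{\bp+\bq/2}$. The pair energy is
\begin{equation}\label{E}
E(\bp)=\epsilon(\bp+\bq/2)-\epsilon(\bp-\bq/2)
=u+\int V(\bp-\bp')\Delta(\bp')[dp'].
\end{equation}
The ladders are summed by the Bethe--Salpeter equation. With $\phi$ equal to the
vertex divided by $\Omega-E$, it reads
\begin{equation}\label{BS}
(\Omega-\Lo)\phi=1,\qquad
\Lo\phi=E\phi-\int V(\bp-\bp')\Delta(\bp')\phi(\bp')[dp'],\qquad
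\Pi=2\int\Delta\phi\,[dp].
\end{equation}
Dropping the $V$ terms in \eqref{E} and \eqref{BS} gives back the loop of
Ref.~\cite{source}. The free oscillations of the gas are governed by $\Lo$ plus
the direct term $\phi\mapsto2V(q)\int\Delta\phi\,[dp]$.

Let $R$ be the reflection $p_z\to-p_z$. Then $\Delta=\pm1$ on the open sets
\[
\Lambda_+=\{\,|\bp-\bq/2|<p_F<|\bp+\bq/2|\,\}\subset\{p_z>0\},
\qquad \Lambda_-=R\Lambda_+ ,
\]
and $\Delta=0$ almost everywhere else. The operator $\Lo$ acts in $L^2(\Lambda)$,
where $\Lambda=\Lambda_+\cup\Lambda_-$. Its integral part is compact, so the top
of the pair continuum is $\Omega_+=\sup_{\Lambda_+}E$.

The first step is to separate even and odd parts. For $\bp\in\Lambda_+$ write
$\phi(\bp)=s+d$ and $\phi(R\bp)=s-d$. Let $A$ and $B$ be the operators in
$L^2(\Lambda_+,[dp])$ with kernels $V(\bp-\bp')$ and $V(\bp-R\bp')$. Then
\begin{equation}\label{PQ}
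\Lo(s,d)=(Qd,Ps),\qquad P=E-A+B,\qquad Q=E-A-B.
\end{equation}
The direct term changes $Q$ into $Q_H=Q+4V(q)|1\rangle\langle1|$.

Two sign properties make a perturbation expansion unnecessary. First,
$|\bp-R\bp'|\ge|\bp-\bp'|$ on $\Lambda_+$, so the kernel of $A-B$ is nonnegative.
By \eqref{E}, $E=u+(A-B)1$. Hence $E\ge u>0$ on $\Lambda_+$, $P1=u$, and
\begin{equation}\label{Ppos}
\langle s,Ps\rangle=\int u|s|^2[dp]+\frac12\iint
\big[V(\bp-\bp')-V(\bp-R\bp')\big]\,|s(\bp)-s(\bp')|^2[dp][dp'].
\end{equation}
Second, if $s_\pm$ is the even or odd extension of $s$ to $\Lambda$, then
\[
2\langle s,(A\pm B)s\rangle
=\int U(r)\Big|\int s_\pm e^{i\bp\cdot\mathbf r}[dp]\Big|^2d^Dr .
\]
Consequently, for every $s\ne0$,
\begin{equation}\label{signs}
0<\langle s,Ps\rangle<\Omega_+\|s\|^2,\qquad
\langle s,Qs\rangle<\Omega_+\|s\|^2 .
\end{equation}

Since $P>0$, the standard symmetrization of the RPA equations \cite{Thouless}
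applies. Define
\[
T=P^{1/2}QP^{1/2},\qquad \xi=\frac{2P^{1/2}1}{\sqrt{nq^2}},\qquad
\Omega_0^2=nq^2V(q).
\]
Here $\Omega_0$ is the frequency found in Ref.~\cite{source}. We have $\|\xi\|=1$
because $4\langle1,u\rangle=nq^2$. By \eqref{signs},
$T\le\Omega_+P\le\Omega_+^2$. The operators $QP$ and $T$ have the same nonzero
spectrum. Equation \eqref{BS} becomes $\Omega s-Qd=1$, $\Omega d=Ps$, so that
$d=P(\Omega^2-QP)^{-1}1$ and
\begin{equation}\label{rep}
\Pi=4\langle1,d\rangle=nq^2\int\frac{d\nu(\lambda)}{\Omega^2-\lambda},
\end{equation}
where $\nu$ is the spectral measure of $T$ in the state $\xi$.

In the same way $\chi$ is given by \eqref{rep} with the spectral measure $\mu$ of
\[
T_H=P^{1/2}Q_HP^{1/2}=T+\Omega_0^2|\xi\rangle\langle\xi| .
\]
The nonzero spectrum of $T_H$ consists of the squared frequencies of the gas.
Being a rank-one perturbation of $T$, it has at most one eigenvalue above
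$\Omega_+^2$. This eigenvalue $\Opl^2$ is the plasmon. Its position and its share
$Z=\mu(\{\Opl^2\})$ of the $f$-sum rule follow from the pole of $\chi$:
\begin{equation}\label{pole}
\Omega_0^2\int\frac{d\nu}{\Opl^2-\lambda}=1,\qquad
\frac1Z=\Omega_0^4\int\frac{d\nu}{(\Opl^2-\lambda)^2}.
\end{equation}

Put $\lambda_j=\int\lambda^jd\nu$. The measure $\mu$ has mean and variance
\[
M=\Omega_0^2+\lambda_1,\qquad b^2=\lambda_2-\lambda_1^2 .
\]
If $M>\Omega_+^2$, then $\mu$ has weight above $\Omega_+^2$, so the plasmon exists
and $\Opl^2\ge M$. The inequality
$\int(\lambda-\Opl^2)(\lambda-\Omega_+^2)d\mu\ge0$ bounds it from above (Temple's
argument \cite{RS}), and Chebyshev's inequality bounds $1-Z$. We have proved the
following.

\medskip\noindent\textbf{Result 1.} \emph{For $D=1,2,3$, every density and every
$q>0$, the representation \eqref{rep} holds with a probability measure on
$(-\infty,\Omega_+^2]$. All frequencies are real or purely imaginary. There is at
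most one above the continuum. It is simple, and it exists if and only if
$V(q)\Pi(\Omega_++0,q)>1$. It exists whenever $M>\Omega_+^2$, and then}
\begin{equation}\label{encl}
M\le\Opl^2\le M+\frac{b^2}{M-\Omega_+^2},\qquad
1-Z\le\frac{b^2}{(M-\Omega_+^2)^2}.
\end{equation}

Imaginary frequencies are not excluded. They would express instabilities of the
Hartree--Fock Fermi sea, such as those of Ref.~\cite{Over}, and do not affect the
arguments below.

Result 1 remains true if exchange is multiplied by any $\eta\ge0$, and if
$n_{\bp}$ is any bounded, radial, nonincreasing function of compact support. One
only replaces $[dp]$ on $\Lambda_+$ by the positive measure $\Delta[dp]$ on
$\{p_z>0\}$. For Lipschitz $n_{\bp}$ and $D=3$ one has $\|P\|,\|Q\|=O(q)$. Then
\eqref{encl} gives $\Opl^2=M+O(q^4)$, uniformly for bounded $\eta$. For monotone
distributions this supplies the limit $q\to0$ left open in Ref.~\cite{Dan}.

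We shall also need the mean. By \eqref{PQ},
$\lambda_1=(2/nq^2)\int\Delta u\,\Lo u\,[dp]$, and symmetrization gives
\begin{align}
\lambda_1&=\frac{3p_F^2q^2}{D+2}+\frac{q^4}{4}
+\frac1{nq^2}\iint V(\bp-\bp')\Delta\Delta'(u-u')^2[dp][dp']\label{l1p}\\
&=\frac{3p_F^2q^2}{D+2}+\frac{q^4}{4}
-\frac2n\int\rho(r)^2(1-\cos qz)\,\partial_z^2U\,d^Dr .\label{l1r}
\end{align}
Primes denote values at $\bp'$, and
$\rho(r)=\int n_{\bp}e^{i\bp\cdot\mathbf r}[dp]$. This is the known third-moment
sum rule, evaluated in the Fermi sea \cite{PV}.

We apply these formulas first to the wire, where the plasmon turns out to lie on
the other side of the continuum.

\section{1-dimensional case}

For small $q$ we have $\Lambda_+=(p_F-q/2,\,p_F+q/2)$. Put
$\ell=(e^2/\pi)\ln(1/qa)$, and let $\Theta$ be the orthogonal projector on
constants. On $\Lambda_+\times\Lambda_+$,
\[
V(p-p')=2\pi\ell+2e^2\ln\frac{q}{|p-p'|}+O(1),\qquad V(p+p')=O(1).
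\]
Since $\langle1,1\rangle=q/2\pi$, the Schur test gives, in operator norm,
\begin{equation}\label{1Dops}
E=q\ell+O(q),\qquad P=q\ell(1-\Theta)+O(q),\qquad Q_H=q\ell(1+3\Theta)+O(q).
\end{equation}
Thus $T_H\ge q(\ell-C)P$, and $P\ge q(\ell-C)$ on the complement of the constants.
By the min-max principle, the spectrum of $T_H$ below $G=q^2(\ell-C)^2$ consists
of at most one simple eigenvalue.

In \eqref{l1p}, points in the same interval contribute $O(q^4\ell)$. Points in
opposite intervals contribute $-p_Fq^2V(2p_F)/\pi+O(q^4)$. With $n=2p_F/\pi$ we get
\begin{equation}
M=q^2p_F\Big[p_F+\frac{2V(q)-V(2p_F)}{\pi}\Big]+O(q^4\ell).
\end{equation}
This is $O(q^2\ell)$ and so is much smaller than $G$. The eigenvalue therefore
exists.

To estimate the variance, note that $T\xi$ is proportional to $P^{1/2}f$, where
\[
f=Qu=u^2+\int_{\Lambda_+}\big[V(p-p')(u-u')-V(p+p')(u+u')\big][dp'] .
\]
On $\Lambda_+$ this function differs from a constant $f_0$ by $O(q^3\ell)$. Hence
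\[
b^2\le\frac{\langle f-f_0,P(f-f_0)\rangle}{\langle1,u\rangle}=O(q^6\ell^3).
\]
Temple's and Chebyshev's inequalities, now applied to the lowest eigenvalue, give
$0\le M-\Opl^2\le b^2/(G-M)$ and $1-Z\le b^2/(G-M)^2$.

\medskip\noindent\textbf{Result 2.} \emph{For $D=1$, every density and small $q$,
the function $\varepsilon_l$ has an isolated real zero with}
\begin{equation}\label{1D}
\Opl^2=q^2p_F\Big[p_F+\frac{2V(q)-V(2p_F)}{\pi}\Big]+O(q^4\ell),
\qquad Z=1-O(q^2/\ell).
\end{equation}
\emph{It lies below the pair continuum, since $\Opl\sim2q\sqrt{p_F\ell}$ and
$E\sim q\ell$.}
\medskip

The logarithmic term is that of Ref.~\cite{source}. That exchange leaves it intact
was found in Ref.~\cite{wire}, and a $V(2p_F)$ correction also appears in the
bosonization theory \cite{Schulz}. What \eqref{1D} adds is a proof, with error
bounds.

Next we take $D=2$. The arguments are written so that they also cover $D=3$.

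\section{2-dimensional case}

For $D=2,3$ we have $V(p)=C_D\,p^{1-D}$. The set $\Lambda$ lies in the shell
$\big||\bp|-p_F\big|\le q/2$. For small $q$ its intersection with any ball of
radius $\varrho$ has volume at most $C\min(\varrho^D,q\varrho^{D-1})$. The Schur
test therefore bounds $\Omega_+$, $\|P\|$ and $\|Q\|$ by $Cq\ln(1/q)$. So
$\Omega_+^2$ and $\|T\|$ are $o(\Omega_0^2)$, and the plasmon exists by Result~1.

In the first equation \eqref{pole} put $X=\Opl^2-\lambda_1=\Omega_0^2(1+o(1))$ and
$y=\lambda-\lambda_1$. Use
\[
\frac1{X-y}=\frac1X+\frac y{X^2}+\frac{y^2}{X^2(X-y)} .
\]
The second equation says that $1/Z-1$ is $\Omega_0^4$ times the variance of
$1/(X-y)$. We find
\begin{equation}\label{lw}
\Opl^2=\Omega_0^2+\lambda_1+\frac{b^2}{\Omega_0^2}(1+o(1)),\qquad
1-Z=\frac{b^2}{\Omega_0^4}(1+o(1)).
\end{equation}

\emph{Long-wave limit of the moments.} Put $d\sigma_q=\Delta[dp]/q$. As $q\to0$
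these measures converge weakly to $d\sigma_0=c\,dS/(2\pi)^D$ on the Fermi sphere,
where $c=p_z/p_F$. They satisfy $|\sigma_q|(\text{ball of radius }\varrho)\le
C\varrho^{D-1}$ uniformly. By \eqref{E} and \eqref{BS}, $\Lo=qL_q$ with
\[
L_q\phi=p_z\phi+\int V(\bp-\bp')\,[\phi(\bp)-\phi(\bp')]\,d\sigma_q(\bp').
\]
We use this formula for all $|\bp|\le2p_F$, and also for $q=0$.

For $0<\beta<\alpha<1$, the operators $L_q$ are uniformly bounded from the
H\"older space $C^\alpha$ to $C^\beta$. Indeed, compare the integral at two points
a distance $h$ apart. The region $|\bp-\bp'|<2h$ contributes $O(h^\alpha)$.
Outside it, the change of $V$ contributes
$O(h\int_h^\infty\varrho^{\alpha-2}d\varrho)=O(h^\alpha)$, and the change of
$\phi(\bp)$ contributes $O(h^\alpha\ln(1/h))$.

Suppose that $\phi_q\to\phi_0$ uniformly and that $\phi_q$ is bounded in
$C^\alpha$. The region $|\bp-\bp'|<h$ contributes $O(h^\alpha)$ to $L_q\phi_q$, and
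weak convergence applies to the rest. So $L_q\phi_q\to L_0\phi_0$ pointwise, and
then uniformly by equicontinuity. By induction, $L_q^k1\to L_0^k1$ uniformly for
each $k$.

On the Fermi sphere let
\[
\mathcal Df=\int V(\bp-\bp')\,[f(\bp)-f(\bp')]\frac{dS'}{(2\pi)^D}.
\]
By rotation invariance $\mathcal D$ has an eigenvalue $\kappa_l$ on the harmonics
of degree $l$. The integral in $L_0\phi$ equals
$\mathcal D(c\phi)-\phi\,\mathcal Dc$, and $\mathcal Dc=\kappa_1c$. Hence
$L_0\phi=\hat v(c\phi)$, where $\hat v$ has the eigenvalues
\begin{equation}
v_l=p_F+\kappa_l-\kappa_1 .
\end{equation}
This is the form of the Landau--Silin kinetic operator \cite{Silin}. Comparing
\eqref{BS} and \eqref{rep} at large $\Omega$, we obtain
\[
\frac{\lambda_j}{q^{2j}}
=\frac{\int L_q^{2j+1}1\,d\sigma_q}{\int p_z\,d\sigma_q}
\longrightarrow\frac{\int c\,(\hat vc)^{2j}c\,dS}{\int c^2\,dS}.
\]

In the orthonormal basis of axially symmetric harmonics, $c$ connects $l$ only with
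$l\pm1$. Call $\beta_l$ its element between $l$ and $l+1$, and put
$g_l=\beta_l^2v_lv_{l+1}$. The limit above is a sum over walks of $2j$ steps from
$l=1$ back to $l=1$. Each round trip on the edge $(l,l+1)$ has weight $g_l$. In
particular
\begin{equation}\label{mom}
\lambda_1/q^2\to g_0+g_1,\qquad b^2/q^4\to g_1g_2 .
\end{equation}
Grouping the steps in pairs gives the moments of a Jacobi matrix with diagonal
$g_{2i}+g_{2i+1}$ and off-diagonal $(g_{2i+1}g_{2i+2})^{1/2}$. The values of
$\kappa_l$ found below show that $g_l>0$ for $l\ge1$ and $g_l=O(\ln^2l)$. By
Carleman's criterion the moments determine the measure \cite{Akh}, so their
convergence implies weak convergence. For nonreal $x$ the ladder sum therefore has
the limit
\begin{equation}\label{cf}
\lim_{q\to0}\frac{\Pi(q\sqrt x,q)}{n}=
\cfrac{1}{x-g_0-g_1-\cfrac{g_1g_2}{x-g_2-g_3-\cfrac{g_3g_4}{x-\cdots}}}\;.
\end{equation}
Because $g_l\to\infty$, the expansion of \eqref{cf} in $1/x$ diverges at every
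density. In the RPA it converges for $|x|>p_F^2$.

For $D=2$ we have $\beta_0^2=1/2$, $\beta_l^2=1/4$ for $l\ge1$, and
\[
\kappa_l=\frac{e^2}{4\pi}\int_0^{2\pi}\frac{1-\cos l\theta}{\sin(\theta/2)}\,d\theta
=\frac{2e^2}{\pi}\sum_{j=1}^l\frac1{2j-1}.
\]
Also $\rho^2\le C(1+r)^{-3}$. Replacing $1-\cos qz$ by $q^2z^2/2$ in \eqref{l1r}
thus makes an error $O(q^4\ln(1/q))$, so that
$\lambda_1=(g_0+g_1)q^2+O(q^4\ln(1/q))$. We insert this and \eqref{mom} in
\eqref{lw}, with $\Omega_0^2=e^2p_F^2q$.

\medskip\noindent\textbf{Result 3.} \emph{For $D=2$, at every density and as
$q\to0$,}
\begin{equation}\label{2D}
\Opl^2=e^2p_F^2q+\Big(\frac{3p_F^2}{4}-\frac{5e^2p_F}{6\pi}\Big)q^2
+\Big(p_F+\frac{2e^2}{3\pi}\Big)^2\Big(p_F+\frac{16e^2}{15\pi}\Big)
\frac{q^3}{16e^2p_F}+o(q^3),
\end{equation}
\emph{and $Z=1-O(q^2)$.}
\medskip

The $q^2$ coefficient is of first order in exchange and is known \cite{Raj}. The
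$q^3$ coefficient contains up to three exchange lines, and no more.

\emph{Absence of the plasmon at large $q$.} The operator $B$ is nonnegative. This is
the reflection positivity of Riesz kernels \cite{FL}. It follows from
\[
|\bp-R\bp'|^{1-D}=\mathrm{const}\int\frac{d^Dk}{k}\,
e^{i\mathbf k\cdot(\bp_\perp-\bp'_\perp)}e^{-kp_z}e^{-kp_z'},
\]
where the constant is positive and $\bp_\perp$ is the part of $\bp$ normal to $\bq$.

To bound $A$ from below we use the classical equilibrium density \cite{Landkof}
$h(\bp)=(p_F^2-|\bp-\bq/2|^2)^{-1/2}$ of the ball that contains $\Lambda_+$. Its
integral along any chord is $\pi$. Polar coordinates centred at a point $\bp$ of
the ball then show that
\[
\int V(\bp-\bp')h(\bp')\,d^Dp'=\tfrac{\pi}{2}\,C_D|S^{D-1}| ,
\]
independently of $\bp$. The Cauchy--Schwarz inequality for the positive form with
kernel $V$ gives
\begin{equation}\label{cap}
A+B\ge A\ge\frac{\pi C_D|S^{D-1}|}{2\int h\,d^Dp}\,|1\rangle\langle1| .
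\end{equation}
If the coefficient is at least $4V(q)$, then $Q_H\le E$. In that case
$T_H\le\Omega_+^2$ and there is no plasmon. For $D=2$, $\int h\,d^2p=2\pi p_F$, and
the condition is $q\ge8p_F/\pi$. The charge has cancelled.

\emph{The edge of the continuum.} The energy $\epsilon$ is radial and strictly
increasing, since a convolution of radial nonincreasing functions is
nonincreasing. It is smooth off the Fermi sphere. Its gradient is
$\bp+(2\pi)^{-D}\oint V(\bp-\bp')(\bp'/p_F)\,dS'$, so $\epsilon'\to+\infty$ at $p_F$.

Let $x=|\bp-\bq/2|$. On the closure of $\Lambda_+$ we have
$E\le\epsilon(x+q)-\epsilon(x)$ and $\max(0,p_F-q)\le x\le p_F$. Equality holds
exactly when $|\bp+\bq/2|=x+q$, which is possible for each such $x$. This function
of $x$ has slope $-\infty$ at $x=p_F$, and slope $+\infty$ at $x=p_F-q$ if
$q\le p_F$. Hence the set $K$ where $E=\Omega_+$ is a compact subset of the
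\emph{open} set $\Lambda_+$.

Near a maximum of $E$ the pair has negative mass, and the electron--hole
attraction acts as a Coulomb barrier. This effect is known for interband
transitions \cite{VS} and for Schr\"odinger operators with slowly decaying
positive potentials \cite{YN}. We now prove what it implies for $\Pi$.

For $\Omega\ge\Omega_+$ the equation $(\Omega-\Lo)\phi=0$ has no nonzero solution in
$L^2$. Indeed, if $\Omega s=Qd$ and $\Omega d=Ps$ with $d\ne0$, then \eqref{signs}
gives the contradiction
\[
\langle s,Ps\rangle=\langle d,Qd\rangle<\Omega\|d\|^2
=\|Ps\|^2/\Omega\le\langle s,Ps\rangle .
\]
So $d=0$, and then $s=0$ because $P>0$.

Let $q_j\to q>0$ and $\Omega_j\to\Omega$, with $\Omega_j>\Omega_+(q_j)$. Extend
functions on $\Lambda(q_j)$ by zero. Write $\|\cdot\|_t$ for the Sobolev $H^t$ norm
in the variable $\bp$. Call a sequence $f_j\in C^\infty(\Lambda(q_j))$
\emph{regular} if it is bounded in $L^2$ and if $\|\zeta f_j\|_t$ is bounded for
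large $j$, for every $t$ and every $\zeta\in C_c^\infty(\Lambda(q))$. We claim:
\begin{quote}
If $f_j$ is regular and converges in $L^2$, the same is true of
$\phi_j=(\Omega_j-\Lo_j)^{-1}f_j$.
\end{quote}

Cut off $V$ smoothly beyond the diameter of all the sets $\Lambda(q_j)$, which does
not change $\Lo_j$. Call $\mathcal V$ the convolution with the resulting kernel. It
is a pseudodifferential operator of order $-1$ with principal symbol $e^2/r$, where
$\mathbf r$ is the variable dual to $\bp$. We use two standard rules \cite{Taylor}.
A commutator lowers the total order by one, and such an operator is smoothing
between disjoint supports.

Omit the index $j$ and put $W=\Omega_j-E>0$. The equation is
$\phi=W^{-1}(f-\mathcal V\Delta\phi)$, and iterating it shows that each $\phi_j$ is
smooth in $\Lambda(q_j)$. Take real $\zeta,\zeta_1\in C_c^\infty(\Lambda_+(q))$,
with $\zeta_1\ge0$ and $\zeta_1=1$ near the support of $\zeta$. Then
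$\psi=\zeta\phi$ satisfies
\begin{equation}\label{loc}
(\zeta_1W+\mathcal V)\psi=\zeta f+[\mathcal V,\zeta]\zeta_1\phi
-\zeta\mathcal V(\Delta-\zeta_1)\phi .
\end{equation}
Let $J=(1+r^2)^{(t+1/2)/2}$. Since $\zeta_1W\ge0$, with derivatives bounded
uniformly in $j$,
\begin{align*}
\mathrm{Re}\,\langle J^2\psi,\zeta_1W\psi\rangle
&=\langle J\psi,\zeta_1WJ\psi\rangle
+\tfrac12\langle\psi,[J,[J,\zeta_1W]]\psi\rangle\ge-C\|\psi\|_{t-1/2}^2,\\
\langle J^2\psi,\mathcal V\psi\rangle&\ge e^2\|\psi\|_t^2-C\|\psi\|_{t-1/2}^2 .
\end{align*}
The right side of \eqref{loc} has $H^{t+1}$ norm at most
$\|\zeta f\|_{t+1}+C\|\zeta_1\phi\|_{t-1}+C\|\phi\|$. Pairing \eqref{loc} with
$J^2\psi$ therefore gives
\begin{equation}\label{gain}
\|\zeta\phi\|_t\le C\big(\|\zeta f\|_{t+1}+\|\zeta_1\phi\|_{t-1/2}+\|\phi\|\big),
\end{equation}
with $C$ independent of $j$. On $\Lambda_-$ we have $W\ge\Omega_j$, and \eqref{gain}
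follows directly from $\phi=W^{-1}(f-\mathcal V\Delta\phi)$. Iteration of
\eqref{gain} shows that $\phi_j$ is regular as soon as it is bounded in $L^2$.

A bounded sequence $\phi_j$ also has an $L^2$-convergent subsequence. Near $K$ this
is Rellich's theorem. Away from $K$, the function $W$ is bounded below uniformly in
$j$, and it is enough that $\mathcal V$ is compact on functions with a fixed bounded
support. The limit solves $(\Omega-\Lo)\phi=\lim f_j$.

If $\|\phi_j\|$ were unbounded, the same argument applied to a subsequence of
$\phi_j/\|\phi_j\|$ would give a normalized solution of the homogeneous equation.
There is none, so $\phi_j$ is bounded. All its limit points solve the same
equation and hence coincide. This proves the claim.

Apply the claim repeatedly, starting from $f_j=1$. Since
$\partial_\Omega^k\Pi=2(-1)^kk!\int\Delta(\Omega-\Lo)^{-k-1}1\,[dp]$, the function
$\Pi$ and all its $\Omega$ derivatives extend continuously to the region
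$\{q>0,\ \Omega\ge\Omega_+(q)\}$. By \eqref{rep} and monotone convergence,
$\int(\Omega_+^2-\lambda)^{-k}d\nu<\infty$ for every $k$.

Let $(0,q_c)$ be the largest interval starting at zero on which
$V(q)\Pi(\Omega_+,q)>1$. It is nonempty by \eqref{lw} and bounded by \eqref{cap}.
By continuity $V\Pi(\Omega_+)=1$ at $q_c$. Since $\Pi$ decreases strictly in
$\Omega$, the branch $\Opl(q)$ is continuous and tends to $\Omega_+(q_c)$. The
second integral in \eqref{pole} has a finite limit there.

\medskip\noindent\textbf{Result 4.} \emph{For $D=2$ and every density, an undamped
plasmon exists on an interval $0<q<q_c$. There is none above the continuum for
$q\ge8p_F/\pi$. At the end of the branch}
\begin{equation}\label{end}
\lim_{q\uparrow q_c}\Opl(q)=\Omega_+(q_c),\qquad \lim_{q\uparrow q_c}Z(q)>0 .
\end{equation}
\emph{For every $q>0$ and every $k$, the weight at the edge satisfies}
\begin{equation}\label{flat}
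\nu\big([\Omega_+^2-\delta,\Omega_+^2]\big)=O(\delta^k)\qquad(\delta\to0).
\end{equation}

The RPA behaves differently. There $\nu$ has a density proportional to
$\delta^{(D-1)/2}$ at the edge, so the second integral in \eqref{pole} diverges and
$Z\to0$. Moreover $q_c/p_F$ grows without bound as the density decreases, because
$\Opl\ge\Omega_0$ while the edge $p_Fq+q^2/2$ does not depend on $e^2$. We have not
shown that the plasmon cannot reappear between $q_c$ and the upper bound in
Result~4.

It remains to evaluate the constants for the bulk gas.

\section{3-dimensional case}

For $D=3$ the axially symmetric harmonics are the Legendre polynomials $P_l$, and
\[
\beta_l^2=\frac{(l+1)^2}{(2l+1)(2l+3)},\qquad
\kappa_l=\frac{e^2}{2\pi}\int_{-1}^1\frac{1-P_l(x)}{1-x}\,dx
=\frac{e^2}{\pi}\sum_{j=1}^l\frac1j .
\]
These numbers fix the continued fraction \eqref{cf}. With
$\Omega_0^2=4\pi ne^2=4e^2p_F^3/3\pi$, equation \eqref{mom} gives
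\begin{equation}\label{b3}
\frac{b^2}{\Omega_0^2}=\frac{9\pi q^4}{175e^2p_F^2}
\Big(p_F+\frac{e^2}{2\pi}\Big)^2\Big(p_F+\frac{5e^2}{6\pi}\Big)+o(q^4).
\end{equation}

Now $\lambda_1$ is needed through order $q^4$. In terms of spherical Bessel
functions, $\rho=p_F^2\,j_1(p_Fr)/2\pi^2r$. The angular integration in \eqref{l1r}
gives
\[
\lambda_1=\frac35p_F^2q^2+\frac{q^4}4-9\Omega_0^2\,I(q/p_F),\qquad
I(y)=\int_0^\infty j_1(x)^2j_2(yx)\frac{dx}{x^3}.
\]
The Mellin transforms of $j_2$ and $j_1^2$ are tabulated \cite{DLMF}, and
Parseval's formula yields
\[
I(y)=\frac{\pi^{3/2}}{128}\int_{-1-i\infty}^{-1+i\infty}
\frac{\Gamma(1+\frac w2)\,\Gamma(4+w)\,\Gamma(-\frac w2)}
{\Gamma(\frac{5-w}2)\,\Gamma(\frac{5+w}2)^2\,\Gamma(4+\frac w2)}\;
y^{-w}\,\frac{dw}{2\pi i}.
\]
The integrand decays as $|w|^{-6}$ on vertical lines. Moving the contour to
$\mathrm{Re}\,w=-5$, we cross a simple pole at $w=-2$ and a double pole at $w=-4$.
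Their residues give
\[
I(y)=\frac{y^2}{60}-\frac{y^4}{420}\Big(\ln\frac2y+\frac{247}{210}\Big)+O(y^5).
\]
The resulting $q^2$ term of $\lambda_1$ equals $(g_0+g_1)q^2$, which checks
\eqref{mom}.

In \eqref{cap} we now have $\int h\,d^3p=\pi^2p_F^2$. The coefficient is
$2C_3/p_F^2$, and it is at least $4V(q)$ when $q^2\ge2p_F^2$. The analysis of the
edge applies without change. Together with \eqref{lw} and \eqref{b3} this gives the
final result.

\medskip\noindent\textbf{Result 5.} \emph{For $D=3$ and every density, an undamped
plasmon exists on an interval $0<q<q_c$. There is none above the continuum for
$q\ge\sqrt2\,p_F$. Relations \eqref{end} and \eqref{flat} hold. As $q\to0$, we have
$Z=1-O(q^4)$ and}
\begin{align}
\Opl^2={}&4\pi ne^2+\Big(\frac{3p_F^2}{5}-\frac{e^2p_F}{5\pi}\Big)q^2
+\frac{e^2q^4}{35\pi p_F}\Big(\ln\frac{2p_F}{q}+\frac{247}{210}\Big)\nonumber\\
&+\bigg[\frac14+\frac{9\pi}{175e^2p_F^2}
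\Big(p_F+\frac{e^2}{2\pi}\Big)^2\Big(p_F+\frac{5e^2}{6\pi}\Big)\bigg]q^4+o(q^4).
\label{3D}
\end{align}

The constant term is the result of Ref.~\cite{source}. The $q^2$ term is the known
first-order one \cite{NP}, and the logarithmic term comes from the sum rule of
Ref.~\cite{PV}. To our knowledge, the terms of second and third order in exchange
in \eqref{2D} and \eqref{3D} have not been given before. The derivation shows that
no further ladder diagram contributes at these powers of $q$.

\end{document}
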